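# Hurwitz orbits of reflection factorizations: a proof of Lewis's conjecture, with affine and toroidal extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lewis's conjecture: two reflection factorizations of an element of a finite Coxeter group are Hurwitz equivalent if and only if they generate the same subgroup and have the same multiset of conjugacy classes in it. We prove the same statement for all simply laced affine Weyl groups. We also classify Hurwitz orbits of generating tuples in simply laced toroidal Weyl groups of rank at least two and any nullity. As an application, we classify connected non-negative unit forms up to strong Gram congruence.

## 1. Introduction

*Hurwitz equivalence* $\sim$ on tuples of group elements is generated by the moves $(a,b)\mapsto(aba^{-1},a)$ on adjacent entries. It preserves the product, the subgroup $\langle X\rangle$ generated by a tuple $X$, and the multiset of $\langle X\rangle$-conjugacy classes of the entries. Lewis conjectured that these invariants are complete for tuples of reflections in finite Coxeter groups ([Le, §5]; see [DL, §1]).

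### Previous results

The conjecture was known in the following cases:

- symmetric groups (Kluitmann [Kl]) and finite dihedral groups (Berger [Be]);
- the identity element of a Weyl group (Kanev [Ka]);
- Coxeter elements (Lewis–Reiner [LR]) and, more generally, parabolic quasi-Coxeter elements (Douvropoulos–Lewis [DL], building on [BGRW, WY]).

Baumeister–Wegener–Yahiatene [BWY] treated generating factorizations of length $n+2$ of elements of maximal reflection length $n$. In September 2026, Wegener [We3] proved the conjecture in types $B$ and $D$. He reduced the types $E_6,E_7,E_8,F_4,H_3,H_4$ to a finite problem, which he left open.

In affine groups, transitivity was known on shortest factorizations of parabolic quasi-Coxeter elements [We1, WY]. Wegener [We2] classified the orbits of *shortest* factorizations of arbitrary elements in type $\widetilde A_n$. In nullity two, transitivity results were known for Coxeter transformations of tubular type [BWY, BW].

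### New results

**Theorem A.** *In a finite Coxeter group, two tuples of reflections with the same product are Hurwitz equivalent if and only if they generate the same subgroup $H$ and have the same multiset of $H$-conjugacy classes.*

The next theorem lifts Theorem A to semidefinite lattices. Let $L$ be a free abelian group with an integral bilinear form $\chi$. Put
$$(x,y)=\chi(x,y)+\chi(y,x),\qquad s_e(x)=x-(x,e)e.$$
A basis $(e_1,\dots,e_m)$ is *triangular* if $\chi(e_i,e_i)=1$ and $\chi(e_i,e_j)=0$ for $i>j$. *Mutations* are sign changes and the moves $(e,f)\mapsto(s_ef,e)$ on adjacent vectors, together with their inverses. They preserve triangularity.

If $L$ has a triangular basis and $(\,,)$ is positive semidefinite with radical $R$, then $L/R$ is a simply laced root lattice.

**Theorem B.** *In this situation, if $L/R$ is irreducible of rank at least $2$, then any two triangular bases of $L$ are related by mutations. The rank of $R$ is arbitrary.*

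Now let $\Phi$ be an irreducible simply laced root system of rank at least $2$, with root lattice $Q$. Extend the form to $M=Q\oplus\mathbb Z^\nu$ with radical $\mathbb Z^\nu$. The *toroidal Weyl group* $W^{(\nu)}\le GL(M)$ is generated by the reflections $s_\beta$ with $\beta\in\Phi+\mathbb Z^\nu$. For $\nu=1$ it is the affine Weyl group.

Given $X=(s_{\beta_1},\dots,s_{\beta_m})$, let $F$ be the matrix with columns $\beta_i$, in a fixed basis adapted to $Q\oplus\mathbb Z^\nu$. Let $U$ be the upper unitriangular matrix with entries $(\beta_i,\beta_j)$ for $i<j$. Put
$$\Theta(X)=FU^{-1}F^{\mathsf T}.$$

**Theorem C.** *Two reflection tuples of equal length that generate $W^{(\nu)}$ are Hurwitz equivalent if and only if they have the same $\Theta$. The product of such a tuple determines $\Theta$ up to a skew-symmetric $\nu\times\nu$ block.*

**Corollary D.** *The statement of Theorem A holds in the affine Weyl groups $\widetilde A_n$ $(n\ge1)$, $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, for all elements and all lengths.*

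Section 7 gives the application to unit forms.

### Method

Kus and Venkatesh [KV] extend Borel–de Siebenthal theory by describing a subsystem through its finite gradient and a $\mathbb Z$-linear function, taken modulo a subgroup. We apply this description to the subsystem that remains when two equal factors are deleted from a factorization. The linear function tells us which other pairs can be substituted for the deleted pair. This lets us give any two factorizations the same last factor and then induct on the length, as in [BGRW, DL].

## 2. Doubled pairs and spare reflections

Let $W$ be a finite Coxeter group of rank $n$, acting on $V=\mathbb R^n$. A tuple of reflections is *full* if it generates $W$. A *doubled pair* is a pair $(u,u)$ of adjacent equal entries.

Besides standard facts on root systems, we use the following results. Our own arguments need no computer calculation.

- **(F1)** [Dy] Every reflection in $\langle X\rangle$ is $\langle X\rangle$-conjugate to an entry of $X$.
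- **(F2)** [Dy] Fix a point $x$ on no mirror. By the *walls* of a reflection subgroup we mean the simple reflections of its chamber containing $x$. Suppose any two distinct elements of a set $\Sigma$ of reflections are the walls of the dihedral group they generate. Then $\Sigma$ is the set of walls of $\langle\Sigma\rangle$.
- **(F3)** [Ca] A shortest reflection factorization of $w$ has $\operatorname{codim}V^w$ factors. Their roots are linearly independent and orthogonal to $V^w$.
- **(F4)** [LR, Cor. 1.4] Every reflection factorization is equivalent to a shortest one followed by doubled pairs.
- **(F5)** [BGRW, Thm. 1.1] Two full tuples of length $n$ with the same product are equivalent.

**Lemma 1.** *A doubled pair can be moved to any position without changing any entry. If $r\in\langle Y\rangle$ is a reflection and $u,u'$ are reflections with $\langle r,u\rangle=\langle r,u'\rangle$, then $(Y,u,u)\sim(Y,u',u')$. In particular, the pair may be conjugated by any element of $\langle Y\rangle$.*

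*Proof.* We have $(u,u,y)\sim(y,u,u)\sim(yuy,yuy,y)$. This gives the first and last assertions, which are well known (see [WY]). By (F1), we may now assume that $r$ is an entry of $Y$ and that the pair immediately follows it.

Label the reflections of $\langle r,u\rangle$ cyclically by $\mathbb Z/N$, with $r=0$, so that conjugating $b$ by $a$ gives $2a-b$. The triples with product $r$ are the triples $(a,a+c,c)$. The two Hurwitz moves act on them by
$$(a,c)\mapsto(a-c,c),\qquad (a,c)\mapsto(a,a+c).\tag{1}$$
These maps generate $SL_2(\mathbb Z/N)$. The triples $(r,u,u)$ and $(r,u',u')$ correspond to vectors $(0,c)$ with $c$ a unit, so they lie in one orbit. ∎

The next proof adapts Dyer's algorithm for finding canonical generators [Dy].

**Lemma 2.** *Let $S$ be a system of simple reflections, $s\in S$, and $P=\langle S\setminus\{s\}\rangle$. If $X$ is full and its product lies in $P$, then*
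$$X\sim(Z,s,s,\dots,s,s),\qquad \langle Z\rangle=P,$$
*with at least one doubled pair.*

*Proof.* The group $P$ is the stabilizer of a vector $v$ in the closed chamber of $S$. Choose $x$ in the open chamber so close to $v$ that every mirror of $P$ is nearer to $x$ than every other mirror. In any dihedral reflection subgroup, the two walls are strictly nearer to $x$ than the remaining mirrors.

By (F3) and (F4), we have $X\sim(Z,u_1,u_1,\dots,u_j,u_j)$, where the entries of $Z$ lie in $P$ and no $u_i$ does. Choose such a tuple with $j$ minimal. Subject to that, minimize the sum of the distances from $x$ to the mirrors of the $u_i$.

Let $r$ be a wall of $\langle Z\rangle$. It is the only reflection of $\langle r,u_i\rangle$ fixing $v$, so it is a wall of that group. Lemma 1 lets us replace $u_i$ by the other wall. By minimality, $u_i$ is already that wall.

Suppose $u_i\ne u_l$. By Lemma 1, the two pairs can be conjugated simultaneously by any element of $D=\langle u_i,u_l\rangle$. We can therefore turn $u_i$ into one wall of $D$, and then use Lemma 1 to turn $u_l$ into the other. Minimality of $j$ shows that neither wall lies in $P$. Minimality of the distance sum then shows that $u_i,u_l$ are already the walls.

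By (F2), the walls of $\langle Z\rangle$ together with the $u_i$ form the set $S$. The lemma follows. ∎

Call a reflection $t$ *spare* for $X$ if $X\sim(Y,t)$ with $Y$ full. Let $G(X)$ be the set of spare reflections. If $X$ is full, any reflection occurring in a doubled pair of an equivalent tuple is spare. Thus (F4) gives $G(X)\neq\emptyset$ whenever $X$ is full of length greater than $n$.

**Proposition 3.** *Let $W$ be irreducible. Let $X,X'$ be full tuples of length $m>n$ with the same product $w$ and the same multiset of conjugacy classes. Then $G(X)\cap G(X')\ne\emptyset$.*

*Proof of Theorem A from Proposition 3.* Replace $W$ by $H$. Reflections in different components commute, so we may assume that $W$ is irreducible. Induct on the length $m\ge n$, starting from (F5).

For $m>n$, write $X\sim(Y,t)$ and $X'\sim(Y',t)$ with $Y,Y'$ full. These shorter tuples have the same product and the same multiset of classes. Hence $Y\sim Y'$. ∎

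Proposition 3 is trivial in rank one. If $w$ fixes a nonzero vector, it lies in a maximal parabolic subgroup, and Lemma 2 gives a common spare reflection. So assume that $w$ is *elliptic*, meaning $V^w=0$.

Define the Wall form
$$b(x,y)=\big((1-w^{-1})^{-1}x,\;y\big).$$
Since $(1-w)^{-1}+(1-w^{-1})^{-1}=1$, we have $b(x,y)+b(y,x)=(x,y)$.

For a reflection $t$ with root $\alpha$, it follows that the fixed space of $wt$ is the line through $v_t=(1-w^{-1})^{-1}\alpha$. By (F3), the stabilizer $P_t$ of $v_t$ is a maximal parabolic subgroup. It does not contain $t$.

Choose a chamber whose closure contains $v_t$, and let $t^*$ be its simple reflection outside $P_t$. Put $W_t=\langle P_t,t\rangle$. This group contains $w$.

Let $O_t$ be the set of reflections obtainable from $t^*$ by successive replacements $u\mapsto u'$, where $\langle r,u\rangle=\langle r,u'\rangle$ for some reflection $r\in W_t$. The set $O_t$ is stable under conjugation by $W_t$.

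**Lemma 4.**

(a) *If $t\in G(X)$, then $O_t\subseteq G(X)$, and*
$$X\sim(Z,t,t^*,t^*,\dots,t^*,t^*),\qquad \langle Z\rangle=P_t,\tag{2}$$
*with at least one doubled pair.*

(b) *The set $O_t$ contains every reflection $u$ with $\langle P_t,u\rangle=W$.*

(c) *Suppose that in (2) more than $l$ entries of $Z$ lie in a component of $P_t$ of type $A_l$. Then their whole $W$-conjugacy class lies in $G(X)$.*

*Proof.* (a) Write $X\sim(Y,t)$ with $Y$ full. Apply Lemma 2 to $Y$, and then apply Lemma 1.

(b) Using replacements with $r\in P_t$, bring the mirror of $u$ as close as possible to the point $x$ in the proof of Lemma 2. That proof shows that the result is $t^*$. Replacements are reversible.

(c) The entries in question multiply to an $(l+1)$-cycle, because $wt$ fixes only a line. A shortest factorization of this cycle generates the component. So (F4) produces a doubled pair whose deletion leaves a full tuple. Now apply Lemma 1. ∎

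## 3. Proposition 3 in the simply laced types

Let $\Phi$ be irreducible and simply laced, with roots of norm $(\alpha,\alpha)=2$ and root lattice $Q$. For any subsystem $\Psi$, the vectors of norm $2$ in $\mathbb Z\Psi$ are exactly the elements of $\Psi$. In particular, a tuple is full if and only if its roots span $Q$.

The next lemma is a variant of a familiar fact about parabolic subsystems [ABS].

**Lemma 5.** *If $\beta,\beta'\in\Phi\setminus\Psi$ and $\beta-\beta'\in\mathbb Z\Psi$, then $\beta'\in W(\Psi)\beta$.*

*Proof.* Write $\beta-\beta'=\gamma_1+\dots+\gamma_l$ with $\gamma_i\in\Psi$ and $l$ minimal. Then all $(\gamma_i,\gamma_j)\ge0$. If $l>0$, this gives $(\beta-\beta',\gamma_1)\ge2$, which forces $(\beta,\gamma_1)=1$. Replace $\beta$ by $s_{\gamma_1}\beta=\beta-\gamma_1$ and induct. ∎

For $t=s_\alpha$, let $\lambda_\alpha:Q\to\mathbb Z$ be the coefficient of the simple root belonging to $t^*$. Put $k=k(\alpha)=\lambda_\alpha(\alpha)>0$. Since $b(\alpha,\alpha)=1$, we have
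$$\lambda_\alpha=k\,b(\alpha,\cdot).$$
The coefficients of the highest root show that $k\le6$, and that $k\le4$ outside $E_8$. The root lattice of $W_t$ is $\lambda_\alpha^{-1}(k\mathbb Z)$, and it contains $(1-w)Q$. Set
$$N(\alpha)=\{\beta\in\Phi:\lambda_\alpha(\beta)\equiv\pm1\pmod k\}.$$
Then
$$\beta\in N(\alpha)\ \Longrightarrow\ s_\beta\in O_t.\tag{3}$$
For $k>1$ this is Lemma 5. For $k=1$ it holds because $W_t=W$.

**Lemma 6.** *If $k=k(\alpha)>1$, there is a root $\beta$ with $\lambda_\alpha(\beta)\equiv1\pmod k$ such that every coset $\beta+j\alpha+(1-w)Q$, $j\in\mathbb Z$, contains a root.*

*Proof.* The span of the roots with $\lambda_\alpha=1$ is stable under $P_t$ and $t^*$, so it is $V$. One of these roots is therefore not orthogonal to $\alpha$. Adding $\alpha$ to it if necessary, we obtain a root $\beta$ with $(\beta,\alpha)=1$ and $\lambda_\alpha(\beta)\equiv1$. None of the listed cosets contains $\pm\alpha$.

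The roots in a coset of $(1-w)Q$ form a $w$-stable set, so their sum is zero. Hence, if a listed coset contains a root having inner product $1$ with $\alpha$, it also contains a root $\gamma$ with $(\gamma,\alpha)=-1$. Then $\gamma+\alpha$ is a root in the next coset, again having inner product $1$ with $\alpha$. Induction covers all $j\geq 0$, and hence all $j$, since $Q/(1-w)Q$ is finite. ∎

Call a pair of roots $\alpha,\alpha'$ *bad* if $k(\alpha)=k(\alpha')=5$ and $b(\alpha,\alpha')\in\mathbb Z$. Note that $\alpha,\beta$ is never bad when $\beta\in N(\alpha)$.

**Lemma 7.** *If $\alpha,\alpha'$ is not bad, then $N(\alpha)\cap N(\alpha')\ne\emptyset$. If it is bad and $\beta\in N(\alpha)$, then $\beta,\alpha'$ is not bad.*

*Proof.* Put $k=k(\alpha)$ and $k'=k(\alpha')$. If either equals $1$, the corresponding set is all of $\Phi$.

Suppose $k,k'\in\{2,3,4\}$, and let $p,p'$ be their prime divisors. We need a root $\beta$ with $p\nmid\lambda_\alpha(\beta)$ and $p'\nmid\lambda_{\alpha'}(\beta)$. In a fixed simple system, choose one root satisfying each condition, at minimal distance from each other in the Dynkin diagram. The sum of the simple roots along the path joining them is a root satisfying both conditions.

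We may now assume $k\in\{5,6\}$, so $\Phi=E_8$. A subsystem whose lattice has index $5$ has type $2A_4$, and one whose lattice has index $6$ has type $A_5+A_2+A_1$ (see [BdS, Ca]). Being elliptic, $w$ is a Coxeter element of $W_t$. Thus $A=Q/(1-w)Q$ has order $\det(1-w)=k^2$.

The form $b$ induces an alternating form $A\times A\to\mathbb Q/\mathbb Z$ that takes the value $1/k$. Hence $A\cong(\mathbb Z/k)^2$, with $kb$ corresponding to the determinant. For each root $\gamma$, the number $k(\gamma)$ is its order in $A$.

By Lemma 6, if a class $a$ of order $k$ contains a root, then so does every class $a'$ with $\det(a,a')=\pm1$. Elementary matrices generate $SL_2(\mathbb Z/k)$, so every class of order $k$ contains a root.

If $k=6$, choose a class which, modulo each of $2$ and $3$, lies outside the span of $\alpha$ and outside the span of $\alpha'$. This is possible because a plane has at least three lines. The only units modulo $2$, $3$ or $6$ are $\pm1$, so a root in this class belongs to $N(\alpha)\cap N(\alpha')$.

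If $k=5$, then $k'=5$, and the pair is bad exactly when $\alpha,\alpha'$ are proportional in $\mathbb F_5^2$. If they are not proportional, solve $\det(\alpha,z)=\det(\alpha',z)=1$ and take a root in the class $z$. If they are proportional, no $\beta\in N(\alpha)$ is proportional to them. ∎

Now take $s_\alpha\in G(X)$ and $s_{\alpha'}\in G(X')$. By (3) and Lemma 4(a), we may replace $\alpha$ by any element of $N(\alpha)$. So we may assume the pair is not bad. A root in $N(\alpha)\cap N(\alpha')$ then gives a common spare reflection.

## 4. Proposition 3 in the remaining types

### 4.1 Types $H_3$ and $H_4$

By Lemma 4(a) and (b), it suffices to prove the following for each maximal parabolic subgroup $P$: *fewer than half of the reflections $u$ satisfy $\langle P,u\rangle\ne W$.*

Normalize the roots to have norm $2$, and let $v$ be a nonzero dominant vector fixed by $P$. For $u\notin P$, the simple system of $W'=\langle P,u\rangle$ consists of that of $P$ and one root $\beta$ with $(\beta,v)>0$. This root is determined by its inner products with the simple roots of $P$. Thus $W'$ is determined by the way a new node is attached to the diagram of $P$. Edge labels can only be $3$ or $5$.

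The group $H_3\cong\mathrm{Alt}_5\times C_2$ has no element of order $4$, and hence no subgroup of type $A_3$. So a proper $W'$ is reducible and centralizes a reflection. Such a centralizer has order $120/15=8$, so $W'$ has type $3A_1$. There is at most one such $W'$ for a given $P$. Thus at most $5$ of the $15$ reflections fail.

The group $H_4$ has $60$ reflections. There are three cases.

- **$P=H_3$.** The only possible proper $W'$ is $H_3+A_1$. At most $16$ reflections fail.
- **$P=A_3$.** The possibilities are $A_3+A_1$, two attachments giving $A_4$, and $D_4$. At most $6+1+4+4+6=21$ reflections fail.
- **$P=D\times\langle r\rangle$, with $D$ of type $A_2$ or $I_2(5)$.** We show that at most $26$ reflections fail.

In the last case, suppose first that the new node is not joined to $r$. Every reflection of $W'$ other than $r$ then fixes the root of $r$. A proper parabolic subgroup has at most $15$ reflections. So all such $W'$, together with $P$, account for at most $16$ reflections.

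If the new node is joined only to $r$, the new reflections fix the plane of $D$ pointwise. There are at most $4$ such reflections besides $r$.

Otherwise $W'$ has type $A_4$ and $D$ has type $A_2$, which adds $6$ reflections. Only one of the two possible attachments can occur. Indeed, the two roots $\beta,\beta'$ would differ by the difference of the fundamental weights of $A_2$, which has norm $2/3$. This would give $(\beta,\beta')=5/3$, which is not an algebraic integer.

The total is at most $16+4+6=26<30$.

### 4.2 Type $B_n$, $n\ge3$

For a partition of $\{1,\dots,n\}$ into two nonempty parts, consider the reflections in the long roots $\varepsilon_i\pm\varepsilon_j$ with $i,j$ in different parts. Call this set a *cut*. Any two cuts meet.

If $t^*$ is long, its $P_t$-conjugates form a cut. If $t^*$ is short, then $P_t$ has type $A_{n-1}$, and the $P_t$-conjugates of $t^*$ are all the short reflections. We claim:

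$(*)$ *If a full tuple $X$ with elliptic product has at least $n+1$ long entries, then $G(X)$ contains a cut.*

Take $t\in G(X)$. If $t^*$ is long, the claim follows from Lemma 4(a). Otherwise the tuple $Z$ in (2) has at least $n$ entries, and Lemma 4(c) applies.

Suppose now that $G(X)\cap G(X')=\emptyset$. We may assume that $G(X)$ contains no cut. It then contains all short reflections, so $G(X')$ consists of long ones.

In the form (2) for $X'$, both $t$ and $t^*$ are therefore long. The tuple $Z$ needs at least $n-2$ long entries to generate $P_t\cong\mathfrak S_l\times B_{n-l}$. Thus $X'$, and hence $X$, has at least $n+1$ long entries. This contradicts $(*)$.

### 4.3 Type $F_4$

We first show:

$(**)$ *Among the $12$ reflections conjugate to $t^*$, those outside $O_t$ lie in a subsystem of type $4A_1$ or $A_2$.*

By the diagram symmetry, assume that $t^*$ is short. Use the simple roots
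$$\varepsilon_2-\varepsilon_3,\quad \varepsilon_3-\varepsilon_4,\quad \varepsilon_4,\quad \tfrac12(1,-1,-1,-1).$$
If $t^*$ belongs to the last root, its $P_t$-conjugates are all short reflections except those in the four roots $\varepsilon_i$.

If $t^*$ belongs to $\varepsilon_4$, define the *level* of a root as its inner product with $(3,1,1,1)$. The $P_t$-orbits of roots of positive level are as follows.

| Length | Level | Size | Representative |
|---|---|---|---|
| short | 1 | 6 | $\varepsilon_4$ |
| short | 2 | 3 | $\frac12(1,1,1,-1)$ |
| short | 3 | 2 | $\varepsilon_1$ |
| long | 2 | 6 | $\varepsilon_1-\varepsilon_2$ |
| long | 4 | 3 | $\varepsilon_1+\varepsilon_2$ |

The group $W_t$ contains the reflection in one of these representatives.

- In the first row, $W_t=W$.
- In the third row, the reflection sends the level $1$ root $\frac12(1,1,-1,-1)$ to level $-2$. Only the short roots of levels $0,\pm3$ can be missed, and they form $A_2$.
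- In the other rows, the reflection sends $\varepsilon_4$ or $\varepsilon_2$ to level $\pm3$. Only the short roots of levels $0,\pm2$ can be missed, and they form $4A_1$.

This proves $(**)$. In particular, $O_t$ contains at least $8$ of the $12$ conjugates of $t^*$.

Suppose $G(X)\cap G(X')=\emptyset$. After possibly exchanging the tuples, $t^*$ is short for every $t\in G(X)$ and long for every $t\in G(X')$.

Apply (2) to $X'$ with a long spare reflection $t'$. Since $P_{t'}$ contains a long reflection, $X'$ has at least $1+1+2=4$ long entries. Next apply (2) to $X$ with a short spare reflection $t$. The resulting $Z$ has at least four long entries.

If $P_t$ has type $A_2+A_1$, Lemma 4(c) makes every long reflection spare for $X$, a contradiction.

Otherwise $P_t$ has type $B_3$, and $(*)$ applies to $Z$ inside $P_t$. The block $Z$ can be moved unchanged to the end of the tuple, so $G(X)$ contains a cut of $B_3$. This cut generates a group of type $A_3$, so it meets $O_{t'}$ by $(**)$. This is again a contradiction.

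### 4.4 Dihedral groups, finite or infinite

Label the reflections by $\mathbb Z/N$ as in Lemma 1.

We include the infinite dihedral group $\widetilde A_1$, with $N=0$, since Corollary D needs it. For this group, (F4) follows by applying Euclid's algorithm to (1). Fact (F5) is immediate, since the full pairs are $(a,a\pm1)$. Lemmas 1 and 2 hold with the same proofs, the mirrors being the integer points of a line.

If $m$ is odd, then $w$ is a reflection and Lemma 2 gives a common spare reflection.

If $m$ is even, there is a $d$ such that $wt=t+d$ and $wtw^{-1}=t+2d$ for every reflection $t$. For $t\in G(X)$, Lemma 2 gives (2) with $P_t=\langle t+d\rangle$ and either choice $t^*=t+d\pm1$. So $G(X)$ is closed under adding $d\pm1$. It is also closed under adding $\pm2d$, since the full twist conjugates a tuple by its product. Hence it is closed under adding $\pm2$, and is a union of conjugacy classes.

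If $G(X)$ and $G(X')$ were disjoint, they would be the two classes. By (2), $X'$ has at least three entries in the class $G(X')$, and therefore so does $X$. In the form (2) for $X$, these entries lie in $Z$, whose entries are all equal. They thus yield a doubled pair and are spare for $X$, a contradiction.

This completes the proofs of Proposition 3 and **Theorem A**. It also proves the statement of Theorem A for full tuples in $\widetilde A_1$. ∎

## 5. Proof of Theorem B

Write $\bar x$ for the image of $x$ in $Q=L/R$, and let $\Phi$ and $W$ be the root system and Weyl group of $Q$. Call the vectors of norm $2$ in $L$ *roots*. We now write $\sim$ also for equivalence under mutations.

For a triangular basis, put $c=s_{e_1}\cdots s_{e_m}$. Then $x-cx=\sum a_ie_i$, where $a_i=(x,e_i)-\sum_{j>i}a_j(e_i,e_j)$. This says that
$$\chi(y,(1-c)x)=(x,y).\tag{4}$$
Hence $c$, and its image $w\in W$, do not depend on the basis.

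For $\rho\in R$ we have $\chi(x,\rho)=-\chi(\rho,x)$. Put $\phi_x=\chi(x,\cdot)|_R$. By (4), $\phi_{(1-c)x}=0$.

Call $e$ *spare* for a triangular basis $X$ if $X\sim(Y,e)$ and $\bar Y$ spans $Q$. In that case $\phi_e(R)=\mathbb Z$, and $Y$ is a triangular basis of $\ker\chi(e,\cdot)$. This smaller lattice again satisfies the hypotheses of Theorem B.

The case $R=0$ is (F5). By induction, it therefore suffices to find a common spare vector for two bases $X,X'$ when $R\neq0$.

Hurwitz moves on $(s_{\bar e_1},\dots,s_{\bar e_m})$ lift to mutations. After a sign change, a doubled pair lifts to a pair $(u,u+\delta)$ with $\delta\in R$.

### 5.1 Three lemmas

The first lemma is the simply laced case of the description of subsystems in [KV, §3.2].

**Lemma 8.** *Let $Y$ be a set of roots with connected non-orthogonality graph. Let $\widetilde\Psi=\langle s_y:y\in Y\rangle Y$, with image $\Psi\subseteq\Phi$. There are a linear section $p:\mathbb Z\Psi\to\mathbb ZY$ and a set $E\ni0$ generating $R\cap\mathbb ZY$ such that $\widetilde\Psi=p(\Psi)+E$.*

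*Proof.* Lift the simple roots of $\Psi$ to $\widetilde\Psi$ and extend linearly. For a simple root $\sigma$ and $\rho\in R$, we have
$$s_{p(\sigma)}(p(\gamma)+\rho)=p(s_\sigma\gamma)+\rho.$$
Since $W(\Psi)$ is transitive on $\Psi$, the set $E=\{\rho\in R:p(\gamma)+\rho\in\widetilde\Psi\}$ is independent of $\gamma\in\Psi$. It contains $0$, and $\mathbb ZY=p(\mathbb Z\Psi)\oplus\mathbb ZE$. ∎

**Lemma 9.** *If $X\sim(Y,u,u+\delta)$ with $\delta\in R$, then every root $f$ with $\chi(f,\delta)=\pm1$ is spare for $X$.*

*Proof.* Triangularity shows that $\chi(\cdot,\delta)$ vanishes on $Y$ and $\delta$, and equals $1$ on $u$. After a sign change, we therefore have $f\in u+\mathbb ZY+\mathbb Z\delta$.

We claim that $H=\langle s_y:y\in Y\rangle$ is transitive on the roots in $u+\mathbb ZY$. It is transitive on their images in $Q$. This follows from Lemma 5 if $\bar u\notin\mathbb Z\bar Y$, and otherwise $H$ maps onto $W$. It remains to reach $u+\rho$ for every $\rho\in R\cap\mathbb ZY$.

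Split $Y$ into connected components $Y_i$, so that $R\cap\mathbb ZY=\bigoplus_i(R\cap\mathbb ZY_i)$. Apply Lemma 8 to each $Y_i$, obtaining $\Psi_i,p_i,E_i$.

There is $\gamma\in p_i(\Psi_i)$ with $(u,\gamma)=1$. Indeed, $u$ is not orthogonal to $Y_i$, because $\Phi$ is irreducible. If an inner product $\pm2$ occurs, then $\bar u\in\Psi_i$, so $\Psi_i=\Phi$, and we use $\operatorname{rank}\Phi\ge2$.

For $\rho\in E_i$, the group $H$ contains
$$s_\gamma s_{\gamma+\rho}:x\longmapsto x-(x,\gamma)\rho.$$
This element translates $u+R$ by $-\rho$. The claim follows.

A pair $(u,u+\delta)$ can pass an adjacent vector $y$ in two ways. Either the pair is unchanged and $y$ changes by a multiple of $\delta$, or $y$ is unchanged and $u$ becomes $s_yu$. Hence for each $h\in H$,
$$X\sim(Y',u',u'+\delta),\qquad Y'\equiv Y,\quad u'\equiv hu\pmod{\mathbb Z\delta}.$$
Also $(u',u'+\delta)\sim(u'-\delta,u')$. We can therefore reach a basis $(Y',f-\delta,f)$, and so $f$ is spare. ∎

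**Lemma 10.** *Let $C\subseteq\mathbb Z^l$ be a coset of a subgroup $D$ of rank at least $2$. If $C\not\subseteq p\mathbb Z^l$ for every prime $p$, then $C$ contains a primitive vector.*

*Proof.* Take $0\ne y\in D$. By the Chinese remainder theorem, choose $x\in C$ nonzero modulo each prime dividing $y$. After adding a suitable multiple of another element of $D$, we may assume that $x,y$ are independent.

They remain independent modulo all but finitely many primes, and they do not both vanish modulo any prime. Choose $j$ so that $x+jy$ is nonzero modulo each of the finitely many exceptions. Then $x+jy$ is primitive. ∎

### 5.2 Finding a common spare vector

In Lemma 2, all doubled pairs but one can now be conjugated into $P$ by Lemma 1, since all reflections are conjugate and $P\ne1$. We use Lemma 2 in this form.

Suppose first that $w$ lies in a maximal parabolic subgroup $P$, with omitted simple root $\sigma$. Then $X\sim(Y,u,u+\delta)$, where $\bar u=\sigma$ and $\bar Y$ consists of roots of $P$. Thus $\chi(x,\delta)$ is the coefficient of $\sigma$ in $\bar x$. By Lemma 9, every lift of $\sigma$ is spare for $X$, and likewise for $X'$.

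Now let $w$ be elliptic. The alternating form $\chi|_R$ is then nondegenerate. Indeed, if $\rho\in R$ and $\chi(R,\rho)=0$, then $\chi(\cdot,\rho)$ factors through the finite group $Q/(1-w)Q$. It therefore vanishes, and $\rho=0$. In particular, $r=\operatorname{rank}R$ is even.

Spare vectors exist by (F4). Let $e$ be spare for $X$, and put $\alpha=\bar e$ and $k=k(\alpha)$. Lemma 2 gives $X\sim(Z,u,u+\delta_e,e)$ with $\delta_e\in R$, $\lambda_\alpha(\bar Z)=0$ and $\lambda_\alpha(\bar u)=1$. Checking on this basis, we find
$$\chi(x,\delta_e)=\lambda_\alpha(\bar x)-k\,\chi(e,x).\tag{5}$$
In particular, $\delta_e$ is a primitive vector of $\ker\phi_e$, and $\phi_{\delta_e}=k\phi_e$. Moving the pair to the end and applying Lemma 9 shows:
$$\text{every root $f$ with }\chi(f,\delta_e)=\pm1\text{ is spare for }X.\tag{6}$$

**Case $r=2$.** Here $\ker\phi_e=\mathbb Z\delta_e$. Take $\beta$ from Lemma 6 if $k>1$, and take any root $\beta$ if $k=1$. By (5) and the surjectivity of $\phi_e$, there is a lift $f$ of $\beta$ with $\phi_f(\delta_e)=1$.

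If $k>1$, Lemma 6 gives a root $f_j\in f+je+(1-c)L$ for each $j\in\mathbb Z$. If $k=1$, put $f_j=f+j\delta_e$. In both cases $\phi_{f_j}=\phi_f+j\phi_e$, and $f_j$ is spare by (6).

Consider the set $\{\phi_e:e\text{ spare for }X\}\subseteq R^*\cong\mathbb Z^2$. We have shown that, together with any of its elements, it contains every vector completing that element to a basis. By Euclid's algorithm, it contains all primitive vectors.

We can thus choose spare vectors $e$ for $X$ and $e'$ for $X'$ with $\phi_e=\phi_{e'}$. Then $\delta_e=\pm\delta_{e'}$, and (6) gives a common spare vector.

**Case $r\ge4$.** By Proposition 3, choose spare vectors $e$ for $X$ and $e'$ for $X'$ with the same image $\alpha$. Put
$$K=\ker\phi_e,\quad K'=\ker\phi_{e'},\quad \delta=\delta_e,\quad \delta'=\delta_{e'}.$$
Choose a root $f_0$ with $\chi(f_0,\delta)=1$. By (5) and (6), every $f\in f_0+K$ is spare for $X$. The restrictions $\phi_f|_{K'}$ form a coset of a subgroup of $(K')^*$. By nondegeneracy, this subgroup has rank at least $r-2\ge2$.

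Suppose all these restrictions vanish modulo a prime $p$. Then $\chi(f_0,K')\equiv\chi(K,K')\equiv0\pmod p$.

- If $p\mid k$, then (5) gives $\chi(f_0,\delta')\equiv\chi(f_0,\delta)=1$. This contradicts $\delta'\in K'$.
- If $p\nmid k$, then $k\phi_{e'}(\delta)=\chi(\delta',\delta)\equiv0$, so $\delta\in K'+pR$. This contradicts $\chi(f_0,\delta)=1$.

Lemma 10 therefore gives $f\in f_0+K$ with $\phi_f(K')=\mathbb Z$. Consequently $(\phi_f,\phi_{e'}):R\to\mathbb Z^2$ is surjective.

By (5), $\bar f\in N(\alpha)$, so Lemma 7 gives a root $\gamma\in N(\bar f)\cap N(\alpha)$. As $g$ ranges over the lifts of $\gamma$, the pair $(\chi(f,g),\chi(e',g))$ takes every value in $\mathbb Z^2$. By (5), some lift satisfies $\chi(g,\delta_f)=\pm1$ and $\chi(g,\delta')=\pm1$. By (6), it is spare for both bases. This proves **Theorem B**. ∎

## 6. Toroidal and affine Weyl groups

We keep the notation of Section 5. For a subgroup $K\le R$, let $\Gamma(K)$ be the group of isometries $g$ of $(L,\chi)$ with $(g-1)L\subseteq K$. It contains the transvections
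$$\tau_\rho(y)=y+\chi(y,\rho)\rho,\qquad \rho\in K.$$
It fixes every $x$ with $\chi(x,K)=0$, because then $\chi(gx,y)=\chi(x,g^{-1}y)=\chi(x,y)$ for all $y$.

**Lemma 11.** *If $x'-x\in K$ and $\chi(x,K)=\chi(x',K)=\mathbb Z$, then $x'\in\Gamma(K)x$.*

*Proof.* Put $\sigma=x'-x$ and $a=\chi(x,\sigma)=\chi(x',\sigma)$. If $a=0$, choose $\rho\in K$ with $\chi(x,\rho)\chi(x',\rho)\ne0$ and replace $x$ by $\tau_\rho x$. This makes $a\ne0$.

By the Chinese remainder theorem, there is $\rho\in K$ such that $\chi(x,\rho)$ and $\chi(x',\rho)$ are both prime to $a$. We may replace $K$ by $\mathbb Z\sigma+\mathbb Z\rho$.

Suppose $\chi|_K=0$. For each $\eta\in K$ with $\chi(x,\eta)=1$, the transvection $\tau_\eta$ translates $x+K$ by $\eta$. Such $\eta$ generate $K$, so we are done.

Otherwise $K\cong\mathbb Z^2$ and $\chi|_K=d\cdot\det$ with $d\neq0$. The orthogonal projection $\pi:L\to K\otimes\mathbb Q$ has image in $d^{-1}K$. The vectors $d\pi x$ and $d\pi x'$ are primitive in $K$ and congruent modulo $d$. Hence some element of $SL_2(\mathbb Z)$ congruent to $1$ modulo $d$ maps the first to the second. Its extension by the identity on $K^\perp$ lies in $\Gamma(K)$ and maps $x$ to $x'$. ∎

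*Proof of Theorem C.* Give $L=\mathbb Z^m$ the form $\chi(x,y)=x^{\mathsf T}Uy$. Then $F:L\to M$ preserves the symmetric forms. A mutation replaces $(F,U)$ by $(FB,B^{\mathsf T}UB)$ for some $B\in GL_m(\mathbb Z)$. So $\Theta$ is independent of the signs of the roots and is a Hurwitz invariant.

If the tuple generates $W^{(\nu)}$, the image of $F$ contains $(s_\beta-1)M=\mathbb Z\beta$ for every root $\beta$. Hence $F$ is surjective.

Let $J$ be the Gram matrix of $M$. From $U+U^{\mathsf T}=F^{\mathsf T}JF$ and (4), we obtain
$$s_{\beta_1}\cdots s_{\beta_m}=1-\Theta J,\qquad \Theta+\Theta^{\mathsf T}=\Theta J\Theta^{\mathsf T}.$$
If two tuples have the same product, then $\Theta J=\Theta'J$, and so $\Theta J\Theta^{\mathsf T}=\Theta'J\Theta'^{\mathsf T}$. Thus $\Theta-\Theta'$ is skew-symmetric and is annihilated by $J$. It is therefore supported on the $\nu\times\nu$ block. This proves the last assertion of the theorem.

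Now suppose $\Theta=\Theta'$. The products agree, so by Theorem A we may assume $\beta_i\equiv\beta_i'\pmod{\mathbb Z^\nu}$ for all $i$. Then $U=U'$, and we can write
$$Fy=\big(\bar y,\chi(x_1,y),\dots,\chi(x_\nu,y)\big),\qquad F'y=\big(\bar y,\chi(x'_1,y),\dots,\chi(x'_\nu,y)\big).$$
The last $\nu$ rows of $\Theta$ are the vectors $(Fx_i)^{\mathsf T}$. Hence
$$x_i'-x_i\in R,\qquad \chi(x_i,x_j)=\chi(x_i',x_j').$$

Suppose that, after applying an element of $\Gamma(R)$ to all the $x_i$, we have $x_i=x_i'$ for $i<j$. Put $K=\bigcap_{i<j}\ker\phi_{x_i}$, with $K=R$ if $j=1$. Then $x_j'-x_j\in K$. Surjectivity of $F$ and $F'$ gives $\chi(x_j,K)=\chi(x_j',K)=\mathbb Z$. By Lemma 11, some element of $\Gamma(K)$ sends $x_j$ to $x_j'$, and it fixes $x_1,\dots,x_{j-1}$.

By induction, there is $g\in\Gamma(R)$ with $F'g=F$. By Theorem B, the standard basis $(e_i)$ and the triangular basis $(ge_i)$ are related by mutations. Applying $F'$ gives the required Hurwitz equivalence. ∎

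*Proof of Corollary D.* A reflection subgroup of one of the listed groups is a direct product of irreducible finite or affine Weyl groups with simply laced underlying root systems [DyL]. So it suffices to treat full tuples in each factor. Theorem A handles the finite factors, and Section 4.4 handles $\widetilde A_1$. Theorem C with $\nu=1$ handles the rest, since a skew-symmetric $1\times1$ matrix is zero. ∎

## 7. Simson's classification problem

A *unit form* is a quadratic form $q(x)=x^{\mathsf T}Ux$ with $U$ integral and upper unitriangular. Two unit forms are *strongly Gram congruent* if $U'=B^{\mathsf T}UB$ for some $B\in GL_m(\mathbb Z)$.

Simson asked for the classification of non-negative unit forms under this relation (see [JG, Problems 1 and 2]). He settled the positive definite case, and Jiménez González [JG] settled Dynkin type $A$ in every corank.

For a connected non-negative unit form, $\mathbb Z^m/R$ is the lattice of an irreducible root system $\Phi$, called its *Dynkin type*. Let $w_q\in W(\Phi)$ be the element induced by the Coxeter transformation $c$.

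**Corollary E.** *For connected non-negative unit forms $q,q'$ in $m$ variables and of Dynkin type $\Phi$, the following are equivalent:*

1. *$U$ and $U'$ are related by mutations.*
2. *$q$ and $q'$ are strongly Gram congruent.*
3. *$w_q$ and $w_{q'}$ are conjugate under $\operatorname{Aut}\Phi$.*

*Proof.* Statement 1 clearly implies statement 2, and statement 2 implies statement 3 by equation (4). Assuming statement 3, identify the two root systems so that $w_q=w_{q'}$. The images of the standard bases give full factorizations of this element of the same length. They are Hurwitz equivalent by Theorem A. Since $U$ is determined by the inner products of the roots, statement 1 follows. ∎
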